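\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\bp}{\bar p}
\newcommand{\Hyp}{\mathrm{Hyp}}

\begin{document}
\title{Hamiltonicity of the random superposition of two regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Superpose any two regular $n$-vertex graphs, with positive degrees summing to at least three, by a uniformly random bijection. We prove that with high probability the union is Hamiltonian, apart from one obstruction: if one graph is a perfect matching and the other is $2$-regular, a matching edge may fall inside a triangle. In particular, every $d$-regular graph with $d\ge3$ becomes Hamiltonian when a random perfect matching is added. We also show that, for $r\ge4$, a random $K_r$-factor makes every graph with a fractional perfect matching Hamiltonian, whatever its minimum degree. The proof uses dependent rounding to construct random linear forests satisfying a H\"older-type inequality, which allows small subgraph conditioning to be carried out for arbitrary regular graphs.
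\end{abstract}

\section{Introduction}

A graph is \emph{Hamiltonian} if some cycle passes through all of its vertices. Two classical sufficient conditions lie at opposite extremes of density. Dirac~\cite{Dirac} showed that minimum degree $n/2$ suffices in any graph on $n\ge3$ vertices. Robinson and Wormald~\cite{RW92,RW94} showed that, for fixed $d\ge3$, a random $d$-regular graph is Hamiltonian \emph{with high probability} (w.h.p.), that is, with probability $1-o(1)$ as $n\to\infty$.

Bohman, Frieze and Martin~\cite{BFM} combined the two settings by adding random edges to a deterministic host graph. Espuny D\'iaz and Gir\~ao~\cite{EG} replaced the independent edges by a random regular graph of degree one or two. For a random perfect matching they found the minimum-degree threshold $(\sqrt2-1)n$. For a random $2$-regular graph, Dragani\'c and Keevash~\cite{DK} found the threshold $(1+o(1))\sqrt{n\log n/2}$. Mao, Yuan and Zhou~\cite{MYZ} studied random $F$-factors, and proved that for $F=K_r$ the threshold is $\rho_rn$, where $\rho_r$ is the positive root of $x^r+rx=1$.

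All these thresholds are attained by unbalanced complete bipartite graphs, so one may ask whether any density is needed once the host is balanced. Dragani\'c and Keevash conjectured that every regular host of positive degree becomes Hamiltonian on adding a random $2$-regular graph. Henderson, Longbrake, Mao and Morawski~\cite{HLMM} proved this. Their argument starts from the fact that a random $2$-regular graph has only $O(\log n)$ components, whereas a perfect matching or an $F$-factor has linearly many.

Much less was known for such perturbations. A random perfect matching suffices if the host has an almost perfect matching and minimum degree $\omega(n^{3/4}\log^{1/4}n)$~\cite{EG}. Some special sparse hosts are covered by the theory of random regular graphs, for instance a Hamilton cycle~\cite{Janson}, or a $C_k$-factor with $k$ at least a suitable multiple of $\log n$~\cite{KLW}.

We settle the problem for every pair of regular graphs. Throughout, $G$ and $H$ have $n$ vertices, $\sigma\colon V(H)\to V(G)$ is a uniformly random bijection, and $\sigma(H)$ is the resulting copy of $H$ on $V(G)$. Degrees may depend on $n$, and all error terms are uniform in $G$ and $H$.

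\begin{theorem}\label{thm:regular}
Let $G$ be $d$-regular and let $H$ be $d'$-regular, where $d\ge d'\ge1$ and $d+d'\ge3$.
\begin{enumerate}
\item If $(d,d')\ne(2,1)$, then w.h.p.\ $G\cup\sigma(H)$ is Hamiltonian.
\item If $(d,d')=(2,1)$, then w.h.p.\ $G\cup\sigma(H)$ is Hamiltonian if and only if no triangle of $G$ contains an edge of $\sigma(H)$. If $G$ has $t$ triangles, this has probability $e^{-3t/n}+o(1)$.
\end{enumerate}
\end{theorem}

The degree assumption cannot be weakened, since two random perfect matchings form a Hamilton cycle with probability $o(1)$. Theorem~\ref{thm:regular} contains the result of~\cite{HLMM}, as one sees by conditioning on the cycle lengths of the random $2$-regular graph. It also contains the theorem of Robinson and Wormald on cubic graphs: take $G$ to be a triangle factor and $H$ a perfect matching, and contract the triangles.

Only one of the two graphs needs to be regular. Call a graph \emph{basic} if each of its components is a single edge or a cycle. By Hall's theorem, a graph has a spanning basic subgraph exactly when it has a fractional perfect matching. Every regular graph of positive degree has one.

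\begin{theorem}\label{thm:general}
Let $G$ be $d$-regular with $d\ge2$, and let $H$ be basic. Then w.h.p.\ either $G\cup\sigma(H)$ is Hamiltonian, or $d=2$ and $\sigma$ maps a single-edge component of $H$ into a triangle of $G$.
\end{theorem}

In the model of~\cite{MYZ}, this replaces the linear minimum-degree condition by Hall's condition.

\begin{corollary}\label{cor:factor}
Let $F\ne K_3$ be a connected regular graph of degree at least two whose order divides $n$, and let $\mathcal F$ be a uniformly random $F$-factor. If $H$ has a fractional perfect matching, then w.h.p.\ $H\cup\mathcal F$ is Hamiltonian. The same holds for $F=K_3$ if $H$ is regular of degree at least two.
\end{corollary}

Let us explain the proof. We look for a Hamilton cycle made of a spanning linear forest of $G$ and a matching of $\sigma(H)$ that covers exactly the ends of its paths. A direct second moment calculation would require enumerating pairs of such objects in arbitrary graphs. We avoid this by drawing the forest and the matching at random, using a process in which each step changes the expected degrees of only two vertices. If $x_v$ indicates that $v$ is an end of a path, or is covered by the matching, then the Cauchy--Schwarz inequality gives
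\[
\E\prod_v f_v(x_v)\le\prod_v\|f_v\|_2
\]
for all non-negative functions $f_v$. The exponent $2$ on both graphs exactly balances the entropy of the overlap between two solutions. We obtain an exponent strictly below $2$ on $G$, so atypical overlaps are negligible. The remaining contribution depends on $G$ and $H$ only through three averages, and it is fully explained by short cycles.

This approach differs from the rotation arguments of~\cite{DK,HLMM} and from the Chv\'atal--Erd\H{o}s argument of~\cite{MYZ}. Its last stage is the small subgraph conditioning method of Robinson and Wormald, in the form given by Janson~\cite{Janson}. The last step of our random process is the dependent rounding of Gandhi, Khuller, Parthasarathy and Srinivasan~\cite{GKPS}. The inequality above is of the kind studied by Finner~\cite{Finner} and, as entropic independence, by Anari, Jain, Koehler, Pham and Vuong~\cite{AJKPV}. In related recent work, Frieze and P\'erez-Gim\'enez~\cite{FP} use an entropy inequality to prove contiguity for unions of random hypergraph matchings.

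Section~\ref{sec:par} introduces the parameters, states a linking theorem for random pairings, and derives Theorem~\ref{thm:regular} and Corollary~\ref{cor:factor} from Theorem~\ref{thm:general}. Section~\ref{sec:forests} constructs the random forests and deduces Theorem~\ref{thm:general} from the linking theorem, which is then proved in Sections~\ref{sec:second} and~\ref{sec:ssc}. Section~\ref{sec:end} contains open problems.

\section{The parameters}\label{sec:par}

Put $p=p_1=2/3$ and $\bp=p_0=1/3$. For $f\colon\{0,1\}\to[0,\infty)$, let $\|f\|_q=(p_0f(0)^q+p_1f(1)^q)^{1/q}$. Let $|\theta|_*$ denote the distance from $\theta\in\mathbb R$ to $2\pi\mathbb Z$. The letter $c$ denotes a positive constant, which may decrease from line to line.

A \emph{pairing} on a set $V$ is a family $N$ of disjoint pairs of elements of $V$. For a random pairing $N$, let $x_v$ be the indicator that $v$ is covered, and for $u\ne v$ put
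\[
\kappa_{uv}=\frac{\operatorname{Cov}(x_u,x_v)}{p\bp},\qquad
\gamma_{uv}=\frac{\Prob(uv\in N)}{p}.
\]

Let $N_1,N_2$ be independent random pairings on disjoint $n$-sets $V_1,V_2$, with $N_1$ never empty. Some vertices are designated \emph{exceptional}, and the others are \emph{ordinary}. We call $(N_1,N_2)$ \emph{admissible} if the following hold for $i=1,2$, with a constant $q_1\in(1,2)$, with $q_2=2$, and with some $m=O(n)$ tending to infinity.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $V_i$ is partitioned into \emph{blocks} of size $O(m^{3/4})$. Each pair of $N_i$ lies in a block, and the restrictions of $N_i$ to the blocks are independent. There are $O(m^{1/4})$ exceptional vertices.
\item Every ordinary $u$ satisfies $\E x_u=p$ and $\sum_{v\ne u}|\kappa_{uv}|\le1$.
\item For all functions $f_v\ge0$ we have $\E\prod_v f_v(x_v)\le\prod_v\|f_v\|_{q_i}$, where $v$ ranges over the ordinary vertices of $V_i$.
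\item There are a $\sigma$-algebra $\mathcal B_i$ and $\mathcal B_i$-measurable pairings $M_i^+,M_i^-$ of ordinary vertices such that, for all $h\in[-1,1]^{V_i}$ and $\theta\in\mathbb R^{V_i}$,
\[
\frac{|\E(e^{(h+\ii\theta)\cdot x}\mid\mathcal B_i)|}{\E(e^{h\cdot x}\mid\mathcal B_i)}
\le\exp\Bigl(-c\sum_{uv\in M_i^+}|\theta_u+\theta_v|_*^2-c\sum_{uv\in M_i^-}|\theta_u-\theta_v|_*^2\Bigr).
\]
Moreover, $|M_1^-|\ge cn$ always.
\item Either $|N_1|=|N_2|$ always, or the following two statements hold: $|M_1^+|+|M_2^+|\ge cm$ always, and the blocks containing a non-constant number of pairs have $O(m)$ vertices in total.
\end{enumerate}

A bijection $\sigma\colon V_2\to V_1$ \emph{links} two pairings $N_1,N_2$ if $N_1$ and $\sigma(N_2)$ cover the same set and together form a single cycle. A doubled pair counts as a cycle.

\begin{theorem}[Linking theorem]\label{thm:link}
Let $(N_1,N_2)$ be admissible, fix $0<\eps<1$, and let $\sigma\colon V_2\to V_1$ be a uniformly random bijection. Then w.h.p.\ at least one of the following holds.
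\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sigma$ links some possible value of $N_1$ and some possible value of $N_2$.
\item There are pairs $e_1,e_2$ of ordinary vertices with $\sigma(e_2)=e_1$ and $1+\kappa_{e_1}\kappa_{e_2}-\gamma_{e_1}\gamma_{e_2}<\eps$.
\end{enumerate}
\end{theorem}

Call a pair $e$ of ordinary vertices \emph{weak} if $|\kappa_e|,\gamma_e\le1-c$.

\begin{proposition}\label{prop:par}
The following hold for ordinary vertices.
\begin{enumerate}
\item We have $\sum_v\gamma_{uv}=1$, $-1/2\le\kappa_{uv}\le1$ and $0\le\gamma_{uv}\le(2+\kappa_{uv})/3$. Moreover,
\[
1+\kappa_{uv}-\gamma_{uv}\ge\Prob(x_u=x_v=1,\ uv\notin N).
\]
\item Suppose that the inequality in \textup{(A3)} holds on a set $U$ with a constant exponent $q<2$. Then $\ell$ given disjoint pairs $uv$ in $U$ all satisfy $x_u=x_v$ with probability at most $e^{-c\ell}$, and every pair in $U$ is weak.
\item If a list of pairs $e_1,\dots,e_\ell$ has at least two weak members, then $1+\prod_j\kappa_{e_j}-\prod_j\gamma_{e_j}\ge c$.
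\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from the identities $\Prob(x_u=x_v=1)=p^2+p\bp\kappa_{uv}$ and $\Prob(x_u=x_v=0)=\bp^2+p\bp\kappa_{uv}$. For (ii), apply (A3) to indicator functions and sum over the $2^\ell$ patterns. This gives the bound $(p^{2/q}+\bp^{2/q})^\ell$. The case $\ell=1$ gives $\kappa_{uv}\le1-c$, and (i) shows that $uv$ is weak.

Part (iii) is clear if $\prod\kappa_{e_j}\ge0$. Otherwise some member has $\kappa=-t$ with $0<t\le1/2$, and a different member is weak. Then $|\prod\kappa_{e_j}|+\prod\gamma_{e_j}\le(1-c)(t+(2-t)/3)\le1-c$.
\end{proof}

We now derive the other results of the introduction from Theorem~\ref{thm:general}.

\begin{proof}[Proof of Theorem~\ref{thm:regular} and Corollary~\ref{cor:factor}]
If $d\ge3$, apply Theorem~\ref{thm:general} to a spanning basic subgraph of $H$. If $d=2$, apply it to $H$ itself, which has no single-edge component when $d'=2$. When $(d,d')=(2,1)$, a triangle containing a matching edge is joined to the rest of the graph by just one edge, so there is no Hamilton cycle. The number of matching edges in triangles has mean $3t/(n-1)$ and is asymptotically Poisson by the method of moments.

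For the corollary, apply Theorem~\ref{thm:general} with $G$ a fixed $F$-factor, and relabel by $\sigma^{-1}$. The statement for $K_3$ is a case of Theorem~\ref{thm:regular}(i).
\end{proof}

\section{Random linear forests}\label{sec:forests}

\subsection{Cycles and dumbbells}

Regular graphs of odd degree need not have a $2$-factor, so we first find a substitute. A \emph{bell} is a graph $B$ with a \emph{root} $o$ and a distinguished edge $oa$ such that
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item $B$ has a triangle-free $2$-factor in which $oa$ lies on a cycle of length at least five;
\item $B-o$ has a triangle-free $2$-factor.
\end{enumerate}
A \emph{dumbbell} consists of two disjoint bells and a path that joins their roots and is otherwise disjoint from them.

\begin{lemma}\label{lem:skeleton}
Every $d$-regular graph with $d\ge2$ has a spanning subgraph whose components are cycles and dumbbells.
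\end{lemma}

\begin{proof}
For even $d$ there is a $2$-factor, by Petersen's theorem. Kano~\cite{Kano} proved that if $d\ge3$ is odd and $1\le k\le2d/3$, then every $d$-regular graph has a spanning subgraph each of whose components is $(k-1)$-regular or $k$-regular. Taking $k=3$ when $d\ge5$, we may assume that the graph is connected and cubic.

We use a standard consequence of Edmonds' description of the perfect matching polytope~\cite{Edmonds}. In a bridgeless cubic multigraph, the vector with all entries $1/3$ is a convex combination of perfect matchings. Each of these meets every $3$-edge cut at least once, and hence exactly once, so its complement has no triangle. Thus every edge lies in a perfect matching with triangle-free complement. In particular, we are done if our graph has no bridge.

Otherwise delete the bridges, and let $B_1,\dots,B_k$, where $k\ge2$, be the components that were incident with just one bridge. Each $B_j$ has a unique vertex $o$ of degree two, with neighbours $a,b$, say. Replacing the path $aob$ by an edge $e$ gives a bridgeless cubic multigraph. A matching as above containing $e$ gives (B2). For (B1), take such a matching containing another edge at $a$, chosen parallel to $e$ if possible. The cycle through $e$ in its complement has length at least four, and we subdivide $e$ again. So each $B_j$ is a bell.

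Contract each $B_j$ to a vertex $z_j$, and add a cycle $z_1\dots z_k$ (a double edge if $k=2$). The result is cubic and bridgeless, since each former bridge separated two of the bells. Take a $2$-factor and discard the added edges. What remains consists of cycles, paths joining two of the $z_j$, and isolated vertices $z_j$. The paths give dumbbells, and for each isolated $z_j$ we use a $2$-factor of $B_j$.
\end{proof}

\subsection{The rounding process}

A \emph{piece} is a cycle, a dumbbell, or a path with at least two vertices. In a path piece, the vertices within distance $20$ of an end are exceptional. All other vertices of pieces are ordinary. We construct a random spanning linear forest of a piece by rounding edge weights $w_e\in[0,1]$. The \emph{load} of a vertex is the total weight of its edges. A vertex is \emph{flexible} while its load is not an integer, and \emph{tight} if its load is $1$.

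\medskip\noindent\emph{Step 1.}
On a cycle, give every edge weight $2/3$. On a path, give the end edges weight $1$ and the other edges weight $2/3$. On a dumbbell, toss a fair coin for each bell. For heads, select the $2$-factor in (B1) with $oa$ removed. For tails, select the $2$-factor in (B2). Give weight $2/3$ to the selected edges and to the path joining the roots, weight $1/3$ to the two edges $oa$, and weight $0$ to all other edges.

Let $\Gamma$ be the graph of edges of weight at least $2/3$. In a dumbbell, $\Gamma$ consists of cycles of length at least four and one path, the \emph{stem}. In each bell, one of $o,a$ is an end of the stem and is tight: it is $a$ for heads and $o$ for tails. The other has load $5/3$. All remaining vertices of the dumbbell have load $4/3$.

\medskip\noindent\emph{Step 2.}
Call a vertex \emph{eligible} if it has two neighbours in $\Gamma$, both of load $4/3$. We choose some eligible vertices as \emph{switches}. In a triangle, choose one vertex uniformly at random. In any other piece, start with the vertex $a$ of each tails bell and, for each heads bell, the vertex of the stem at distance two from $a$. By (B1), these are eligible and at distance at least five from each other in $\Gamma$. Extend them, by a fixed rule, to a maximal set of eligible vertices with pairwise distances at least five in $\Gamma$.

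Independently for each switch, change the weights of its two edges in $\Gamma$ from $(2/3,2/3)$ to $(1/3,1)$ or $(1,1/3)$, with equal probability. One neighbour becomes tight and the other gets load $5/3$. Let $T$ be the graph of edges whose weights now lie strictly between $0$ and $1$.

\begin{lemma}\label{lem:T}
Every cycle of edges of positive weight contains a tight vertex, and $T$ is a forest with components of bounded size. Unless the piece is a triangle, every component of $T$ containing an ordinary vertex has at least three flexible vertices, two of which are adjacent in $T$.
\end{lemma}

\begin{proof}
A cycle of edges of positive weight is a cycle of $\Gamma$, or the cycle through $oa$ in a heads bell. It contains both $\Gamma$-edges at some switch, and hence a tight vertex and an edge of weight $1$. At most eight vertices of any component of $\Gamma$ are ineligible, so by maximality any $20$ consecutive vertices of $\Gamma$ include a switch. Since $T$ has at most two edges outside $\Gamma$, its components are bounded.

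Call the part of $\Gamma$ strictly between two consecutive switches a \emph{stretch}; on a cycle the two switches may coincide. We claim that every component of $T$ with an ordinary vertex contains a stretch. This needs checking only for a component containing an end of the stem. In a tails bell, that end is joined to the switch $a$, and thereby to a stretch on a cycle. In a heads bell, it is joined to $o$, which lies beyond the prescribed switch. So the component contains a stretch, or else it runs to the other end of the stem without a further switch, in which case the other bell shows tails.

A stretch with at least four vertices has two adjacent inner vertices, and these are flexible. Each end of the stretch is either flexible or joined in $T$ to a switch, which is flexible. The only shorter stretch occurs on a $4$-cycle. There the switch, the opposite vertex and the vertex of load $5/3$ are as required.
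\end{proof}

\noindent\emph{Step 3.}
Treat the components of $T$ independently. While a component has an edge of non-integer weight, choose uniformly a path of such edges joining two distinct flexible vertices. One exists, because the leaves of the forest of such edges are flexible. Add $X,-X,X,\dots$ to the weights along the path. Here $X$ has mean zero, and its two values are the largest and smallest amounts that keep all weights in $[0,1]$ and all loads in $[1,2]$.

Weights remain multiples of $1/3$, so $|X|\ge1/3$. Each move makes another weight or load an integer, and integer weights and loads never change. Let $L$ be the graph of edges of final weight $1$. All its degrees are $1$ or $2$, and it has no cycle by Lemma~\ref{lem:T}. Let $N$ pair the two ends of each path of $L$. Then $x_v=2-\deg_L(v)$.

\begin{lemma}\label{lem:round}
There are absolute constants $c>0$ and $q<2$ such that the following hold in every piece.
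\begin{enumerate}
\item The pairing $N$ satisfies \textup{(A2)}, and satisfies \textup{(A3)} with exponent $q$.
\item The inequality in \textup{(A4)} holds for pairings $M^\pm$ of the following form. Each component of $T$ without exceptional vertices contributes one pair to $M^-$ and, unless the piece is a triangle, one pair to $M^+$.
\item Unless the piece is a triangle, $1+\kappa_{uv}-\gamma_{uv}\ge c$ for all distinct ordinary $u,v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $y_v$ be $2$ minus the load of $v$. Before the coins of Step 1 are tossed, define $y_v$ to be its expectation, which is $p$ for ordinary $v$. Then $y$ is a martingale ending at $x$. Each move adds $X$ to one coordinate $y_u$ and $\eps_{uv}X$ to another coordinate $y_v$, where $|X|\ge1/3$ and $y_u,y_v\in\{1/3,2/3\}$ before the move. In Steps 1 and 2 we have $\eps_{uv}=-1$. In Step 3 we have $\eps_{uv}=1$ if the path has odd length, and $\eps_{uv}=-1$ otherwise. Orthogonality of martingale increments gives $\sum_{v\ne u}|\operatorname{Cov}(x_u,x_v)|\le\operatorname{Var}x_u$, which proves (A2).

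For (A3), normalise so that $f_v(x)^2=1+a_v(x-p)$, where $a_v\in[-3,3/2]$. Put $a_v=0$ for exceptional $v$. The product
\[
\Pi=\prod_v\sqrt{1+a_v(y_v-p)}
\]
starts at $1$ and ends at $\prod_vf_v(x_v)$. For flexible $v$, put $a_v'=a_v/(1+a_v(y_v-p))$, and note that the denominator lies in $[1/2,2]$. In expectation, a move multiplies $\Pi$ by
\begin{equation}\label{eq:gain}
1-\tfrac12\E\Bigl(\sqrt{1+a_u'X}-\sqrt{1+\eps_{uv}a_v'X}\Bigr)^2\le1-c(a_u'-\eps_{uv}a_v')^2.
\end{equation}
Call $(a_u'-\eps_{uv}a_v')^2$ the gain of the move. When the pair $uv$ is chosen at random, let the gain be the average over that choice. If $\Xi$ is the total gain of all moves, then \eqref{eq:gain} gives $\E[e^{c\Xi}\prod_v f_v(x_v)]\le1$.

We claim that always $\Xi\ge c\sum_va_v^2$. If $\eps_{uv}\eps_{vz}\eps_{zu}=-1$, then expanding the squares gives
\[
(a_u'-\eps_{uv}a_v')^2+(a_v'-\eps_{vz}a_z')^2+(a_z'-\eps_{zu}a_u')^2\ge a_u'^2+a_v'^2+a_z'^2.
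\]
The sign condition holds for the three choices of switch in a triangle, which proves the claim for triangles. It also holds for any three flexible vertices in a component of $T$. By Lemma~\ref{lem:T}, the first moves of Step 3 therefore gain at least $c\sum a_v^2$, summed over the vertices that are flexible after Step 2. Any other ordinary vertex $u$ was made tight in Step 1 or 2, by a move of gain $(a_u+a_v)^2$ whose other vertex $v$ stays flexible until Step 3. These vertices $v$ are distinct, and $a_u^2\le2(a_u+a_v)^2+2a_v^2$. The claim follows.

Thus $\E\prod_vf_v(x_v)\le\exp(-c\sum_va_v^2)$. On the other hand, Jensen's inequality for the probability measure with density $f_v^2$ gives, for $1\le q\le2$,
\[
\|f_v\|_q^q\ge\bigl(\|f_v\|_4^4\bigr)^{-(1-q/2)}\ge e^{-(1-q/2)a_v^2}.
\]
So (A3) holds when $q$ is close enough to $2$.

(ii) Let $\mathcal B$ be generated by Steps 1 and 2. Fix a component of $T$, with weights $w$. Let $\mathcal P$ be the polytope of all weightings of its edges in $[0,1]$ that keep the integer loads unchanged and the other loads in $[1,2]$.

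Every integer point $w^*$ of $\mathcal P$ is a possible outcome. Indeed, suppose that the current weighting $w'$ agrees with $w^*$ on all weights and loads that are already integers. Take a maximal path of non-integer edges along which $w^*-w'$ alternates in sign. At each end, all non-integer edges have the same sign, so that end is flexible. The move along this path towards $w^*$ preserves the agreement. Since the component is bounded, $w^*$ has probability at least $c$.

Let $u,v$ be flexible, and let $z$ be an alternating $\pm1$ vector on the path between them. Both $3w$ and $3w+z$ are integer points of $3\mathcal P$. The constraint matrix of $\mathcal P$ is totally unimodular, because $T$ is bipartite. For such a polytope, every integer point of $3\mathcal P$ is a sum of three integer points of $\mathcal P$~\cite{BT}. Hence $z$ is a sum of three differences of outcomes. It follows that two outcomes $x,\tilde x$ on this component satisfy
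\[
|\theta\cdot(x-\tilde x)|_*\ge\tfrac13|\theta_u+\eps_{uv}\theta_v|_*.
\]
Both still have probability at least $c$ after tilting by $e^{h\cdot x}$. So the component contributes a factor at most $\exp(-c|\theta_u+\eps_{uv}\theta_v|_*^2)$ to the ratio in (A4).

By Lemma~\ref{lem:T}, we can choose two adjacent flexible vertices for $M^+$, and two at even distance for $M^-$. In a triangle, the two flexible vertices are at distance two in $T$, and we put them in $M^-$. The components are independent given $\mathcal B$, which proves (ii).

(iii) By Proposition~\ref{prop:par}(i), it suffices to show that $u,v$ are ends of different paths of $L$ with probability at least $c$. The paths of $L$ have bounded length. Hence, given Step 1, this event depends on boundedly many switches and components of $T$, and it is enough to show that it is possible.

Call a matching in $\Gamma$ \emph{allowed} if it contains no end edge of a path component of $\Gamma$. For every maximal allowed matching $R$, the graph $\Gamma-R$ is a possible value of $L$. To see this, note that each switch has a neighbour covered by $R$. Make that neighbour tight in Step 2, choosing the one matched to the switch if there is one. Then $\Gamma-R$ gives an integer point of each polytope $\mathcal P$. So it suffices to find any allowed matching whose deletion makes $u,v$ ends of different paths, since extending it preserves this property.

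In a dumbbell choose heads twice, unless $uv$ would be an end edge of the stem, in which case choose tails for that bell. Now $u$ and $v$ lie on cycles of length at least four or on paths with at least ten vertices, and $uv$ is not an end edge. If they lie in different components of $\Gamma$, make each an end separately. If they lie on one cycle, delete $uv$ and a disjoint edge when they are adjacent, and otherwise delete the edges following $u$ and $v$ in a cyclic order.

Finally, suppose that they lie on one path. If they are adjacent, delete $uv$. If they are its two ends, delete any inner edge. If both are inner vertices and they are at distance two, delete the edges following them in one of the two directions; at least one direction gives an allowed matching. In all other cases, at each of $u,v$ that is an inner vertex, delete the edge pointing towards the other.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

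Fix a spanning subgraph $G_0$ of $G$ as in Lemma~\ref{lem:skeleton}. Let $m_1$ and $m_2$ be the numbers of vertices of $G_0$ and $H$ outside triangle components, and put $m=m_1+m_2$. A \emph{conflict} is a single-edge component of $H$ that $\sigma$ maps into a triangle component of $G_0$. The expected number of conflicts is $O(m/n)$.

We shall split $G_0$ into pieces, run the rounding process independently in each, and let $N_1$ pair the ends of the paths of the resulting forest. We define a random matching $N_2$ in $H$ as follows. Each single-edge component is included independently with probability $p$. On a cycle or path piece of $H$, run the rounding process and include the edges \emph{not} in $L$. These form a matching, and the variables $x_v$ are the same as in Lemma~\ref{lem:round}, except that they are zero at the two ends of a path piece. A single edge satisfies (A2), satisfies (A3) with exponent $2$ by Cauchy--Schwarz, and satisfies the inequality in (A4) with the edge itself in $M^+$.

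If $\sigma$ links values of $N_1$ and $N_2$, then the forest and the matching form a Hamilton cycle. Moreover, for a small absolute $\eps$, alternative (b) of Theorem~\ref{thm:link} implies a conflict. Indeed, $e_1$ is weak by Proposition~\ref{prop:par}(ii), and so is $e_2$ unless it is a single-edge component. By Proposition~\ref{prop:par}(iii), $e_2$ must be such a component, so $\kappa_{e_2}=\gamma_{e_2}=1$. By Lemma~\ref{lem:round}(iii), $e_1$ then lies in a triangle piece. Hence, whenever $(N_1,N_2)$ is admissible,
\begin{equation}\label{eq:alt}
\text{w.h.p.\ there is a Hamilton cycle or a conflict.}
\end{equation}

\noindent\emph{Case 1: $m\le n^{1/4}$.}
W.h.p.\ there is no conflict. Run the process on the triangles only, and declare all other vertices exceptional. Choosing heads in every bell, we see that the rest of $G_0$ is spanned by disjoint cycles and paths, each with at least four vertices. One with $\ell$ vertices can be split into any number of non-trivial paths from $1$ to $\lfloor\ell/2\rfloor$, and $1\le\ell/3\le\lfloor\ell/2\rfloor$. So we may fix a partition of the rest of $G_0$ into $\lceil m_1/3\rceil$ non-trivial paths. Likewise, fix a matching of size $\lceil m_2/3\rceil$ in the rest of $H$. Then $|N_1|=|N_2|=\lceil n/3\rceil$ always. By Lemma~\ref{lem:round}, the pair is admissible with $n$ in place of the parameter $m$, and \eqref{eq:alt} finishes this case.

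\medskip\noindent\emph{Case 2: $m>n^{1/4}$.}
Replace each dumbbell with more than $m^{3/4}$ vertices by the stem and cycles obtained from two heads. Then cut every cycle or path with more than $m^{3/4}$ vertices, in either graph, into paths with between $m^{3/4}/3$ and $m^{3/4}$ vertices. This creates $O(m^{1/4})$ path pieces and no new triangles. Take the pieces and the single edges as blocks. A triangle always contains exactly one pair of $N_i$, and the components of $T$ are bounded, so Lemma~\ref{lem:round} shows that $(N_1,N_2)$ is admissible. Now \eqref{eq:alt} proves the theorem for $d=2$.

For $d\ge3$ we repair the conflicts. Assign to each vertex $a$ of a triangle piece a $G$-neighbour $a^*$ outside that triangle, using each vertex at most three times. This is possible by Hall's theorem, since $d\le3(d-2)$. For each edge of a triangle piece fix one end $a$, and say that the edge \emph{involves} its triangle and the piece containing $a^*$. There are $O(n^{7/4})$ pairs of edges involving a common piece, and each pair carries two conflicts with probability $O(n^{-2})$. So w.h.p.\ no two conflicts involve a common piece. By Markov's inequality, it suffices to treat a bounded number of conflicts.

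Condition on the list of conflicts and on the values of $\sigma$ there. Consider a conflict $ab$ in a triangle $abz$. Split the piece containing $a^*$ into cycles of length at least four and at most two non-trivial paths, one of which ends at $a^*$. This is possible because all our paths and stems, with heads chosen, have at least four vertices. Extend that path by a new edge $a^*z$, which stands for the path $a^*abz$ of $G$, and delete $a$, $b$ and their preimages. The new edge is an end edge, so it always belongs to $L$. Thus a linking bijection on the remaining vertices still gives a Hamilton cycle in $G\cup\sigma(H)$.

The new pieces again give an admissible pair. On the remaining vertices, $\sigma$ is uniform conditioned on having no further conflict. That event has probability bounded away from zero, since the number of further conflicts is asymptotically Poisson with bounded mean. So \eqref{eq:alt} also holds under this conditioning, and the theorem follows.\qed

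\section{The second moment}\label{sec:second}

In this section and the next, $(N_1,N_2)$ is admissible, and we pass to subsequences freely. We may assume that the limits
\[
r_i=\lim\frac1n\sum\kappa_{uv}^2,\qquad
g_i=\lim\frac1n\sum\gamma_{uv}^2,\qquad
b_i=\lim\frac1n\sum\kappa_{uv}\gamma_{uv}
\]
exist, where the sums are over ordered pairs of distinct ordinary vertices of $V_i$. Put $r=r_1r_2$, $g=g_1g_2$ and $b=b_1b_2$. By (A2) and Proposition~\ref{prop:par}, the numbers $r_i,g_i,|b_i|$ are at most $1$, and at most $1-c$ for $i=1$. Define
\[
\Lambda=\frac{1-b}{\sqrt{(1-r)(1-g)}}.
\]

Let $S_i$ be the set covered by $N_i$. Primes denote an independent copy of $(N_1,N_2)$, and $I_i=S_i\cap S_i'$. Write $\Prob_0$ and $\E_0$ for conditioning on $|N_1|=|N_2|$ and $|N_1'|=|N_2'|$. Write $\Prob_\sigma$ and $\E_\sigma$ for the randomness of $\sigma$. Set
\[
Y(\sigma)=\E_0\left[\frac{\one(\sigma\text{ links }N_1,N_2)}{\Prob_\sigma(\sigma\text{ links }N_1,N_2)}\right].
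\]
Then $\E_\sigma Y=1$, and $Y>0$ implies alternative (a) of Theorem~\ref{thm:link}. Our aim is the following bound.

\begin{proposition}\label{prop:second}
We have $\limsup\E_\sigma Y^2\le\Lambda$.
\end{proposition}

We shall use the following consequence of (A1) and Hoeffding's inequality. If $Q$ is a sum of contributions from the blocks, and a block $B$ contributes a function of the pairings on $B$ that is $O(|B|)$, then
\begin{equation}\label{eq:lln}
\Prob(|Q-\E Q|>n^{0.9})\le\exp(-cn^{0.05}).
\end{equation}

\subsection{Overlaps}

Put $\Delta_1=|N_1|-|N_2|$, $\Delta_2=|N_1'|-|N_2'|$ and $\Delta_3=|I_1|-|I_2|$. Let $\mathcal E$ be the event that all three vanish. Let $\Hyp$ be the probability that independent uniform subsets of $V_1$ of sizes $|S_1|$ and $|S_1'|$ meet in exactly $|I_1|$ points. The values of $(x_v,x_v')$ divide $V_1$ into four \emph{cells}. Let $\mathcal C$ be the event that, for all $j,k\in\{0,1\}$, the cell $(j,k)$ has size within $n^{0.65}$ of $p_jp_kn$.

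\begin{lemma}\label{lem:overlap}
We have $\Prob(\Delta_1=0)=\Omega(n^{-1/2})$, and the following hold.
\begin{enumerate}
\item $\E_0[\one_{\mathcal E\setminus\mathcal C}/\Hyp]\le\exp(-cn^{0.3})$.
\item $\E_0[\one_{\mathcal E\cap\mathcal C}/\Hyp]\to(1-r)^{-1/2}$.
\item $\E_0[\one_{\mathcal E\cap\mathcal C\cap\mathcal A}/\Hyp]\to0$ for every event $\mathcal A$ with $\Prob(\mathcal A)=n^{-\omega(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply (A3) first to $x$ and then to $x'$. For functions $f_v\colon\{0,1\}^2\to[0,\infty)$ this gives
\begin{equation}\label{eq:tensor}
\E\prod_v f_v(x_v,x_v')\le\prod_v\|f_v\|_{q_i},
\end{equation}
where $v$ ranges over the ordinary vertices of $V_i$, and the norms use the product law $(p_jp_k)$. Put
\[
\xi_v=\frac{x_v-p}{\sqrt{p\bp}},\qquad Z_i=\frac1{\sqrt n}\sum_{v\in V_i}\xi_v\xi_v'.
\]
Then $\Delta_3=p\bp\sqrt n(Z_1-Z_2)+2p(\Delta_1+\Delta_2)$. Hence on $\mathcal E$ the $Z_i$ have a common value $Z$. Exceptional vertices contribute $O(n^{-1/4})$ to $Z_i$. So \eqref{eq:tensor} and Taylor expansion give, uniformly for $|h|\le n^{0.16}$,
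\begin{equation}\label{eq:mgf}
M(h):=\E e^{h(Z_1+Z_2)/2}\le(1+o(1))e^{(q_1+2)h^2/8}.
\end{equation}

We now prove a local limit estimate. Assume the second alternative in (A5). Under the first, $\Delta_1$ and $\Delta_2$ vanish, and the same argument applies with those two coordinates omitted. We claim that, for $\theta\in[-\pi,\pi]^3$ and $|h|\le n^{0.16}$,
\begin{equation}\label{eq:fourier}
\bigl|\E e^{h(Z_1+Z_2)/2+\ii\theta\cdot\Delta}\bigr|\le M(h)e^{-c(m\theta_1^2+m\theta_2^2+n\theta_3^2)}+e^{-cn}.
\end{equation}
Condition on $N_1',N_2',\mathcal B_1,\mathcal B_2$. The exponent is then affine in $x$, and the coefficient of $x_v$ has real part $o(1)$ and imaginary part $\pm(\theta_1/2+\theta_3x_v')$. By Proposition~\ref{prop:par}(ii) and a union bound, outside an event of probability $e^{-cn}$ there are $\Omega(n)$ pairs $uv\in M_1^-$ with $x_u'\ne x_v'$. That event contributes at most $e^{-cn+O(n^{0.66})}$ to the expectation.

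Each of these pairs contributes $\theta_3^2$ to the sum in (A4). Each of the $\Omega(m)$ pairs of $M_1^+\cup M_2^+$ contributes $|\theta_1+j\theta_3|_*^2\ge\theta_1^2/2-4\theta_3^2$, for some $j\in\{0,1,2\}$. Since $m=O(n)$, we obtain \eqref{eq:fourier} without the term $m\theta_2^2$. Exchanging the two copies gives it without the term $m\theta_1^2$. Together these prove \eqref{eq:fourier}.

In the same way, (A4) gives $|\E e^{\ii\theta\Delta_1}|\le e^{-cm\theta^2}$ for $|\theta|\le\pi$. Therefore $\tau^2:=\operatorname{Var}\Delta_1=\Omega(m)$. By (A1), (A2) and (A5), we also have $\tau^2=O(m)$ and $\E\Delta_1=o(\tau)$.

By (A3) and \eqref{eq:tensor}, the sums of $\xi_v$ and of $\xi_v\xi_v'$ over the ordinary vertices of a block $B$ are subgaussian, with fourth moments $O(|B|^2)$. Lyapunov's theorem therefore applies to $(\Delta_1/\tau,\Delta_2/\tau,Z_1,Z_2)$; for the first two coordinates only the $O(m)$ vertices in (A5) matter. After the exceptional vertices are removed from the $Z_i$, the four coordinates are uncorrelated. So they converge to independent centred normal variables with variances $1,1,1+r_1,1+r_2$.

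Fourier inversion now gives $\Prob(\Delta_1=0)\sim(2\pi\tau^2)^{-1/2}$. Next apply Fourier inversion to $\Delta$, substituting $\theta_3=\psi_3/(p\bp\sqrt n)$ and $\theta_j=\psi_j/\tau-2p\theta_3$ for $j=1,2$. Then
\[
\theta\cdot\Delta=\psi_1\Delta_1/\tau+\psi_2\Delta_2/\tau+\psi_3(Z_1-Z_2).
\]
By \eqref{eq:mgf}, \eqref{eq:fourier} and dominated convergence,
\begin{align}
p\bp\sqrt n\,\E_0[\one_{\mathcal E}e^{hZ}]&\to\int e^{hz}\phi_{1+r_1}(z)\phi_{1+r_2}(z)\,dz&&\text{for fixed }h,\label{eq:lim}\\
\sqrt n\,\E_0[\one_{\mathcal E}e^{hZ}]&=O\bigl(e^{(q_1+2)h^2/8}\bigr)&&\text{for }|h|\le n^{0.16}.\label{eq:dom}
\end{align}
Here $\phi_v$ is the density of the centred normal law with variance $v$.

(i) Let $\nu$ be a vector of cell proportions, and let $D(\nu)$ be its relative entropy with respect to $(p_jp_k)$. On the ordinary vertices of $V_i$, apply \eqref{eq:tensor} to $f(j,k)=(\nu(j,k)/p_jp_k)^{1/q_i}$ and use Markov's inequality. After allowing for the exceptional vertices, we find that $V_i$ has proportions $\nu$ with probability at most
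\[
\exp\bigl(-nD(\nu)/q_i+O(n^{1/4}\log n)\bigr).
\]
Also, $\Hyp$ is at least the multinomial probability of $\nu$, which is at least $(n+1)^{-4}e^{-nD(\nu)}$. Outside $\mathcal C$ we have $nD(\nu)\ge cn^{0.3}$. Since $1/q_1+1/q_2>1$, summing over $\nu$ proves (i).

(ii) and (iii) On $\mathcal E\cap\mathcal C$ we have $Z=O(n^{0.15})$, and Stirling's formula gives
\[
1/\Hyp=(1+o(1))\,p\bp\sqrt{2\pi n}\,e^{Z^2/2}.
\]
On the same event, for fixed $\lambda\ge1$,
\[
e^{\lambda Z^2/2}=(1+o(1))\int_{|h|\le n^{0.155}}e^{\sqrt\lambda hZ}\phi_1(h)\,dh.
\]
By the proof of (i), $\mathcal E\setminus\mathcal C$ makes a negligible contribution to \eqref{eq:lim}. Since $q_1<2$, the bound \eqref{eq:dom} is integrable against $\phi_1$. Taking $\lambda=1$, we see that the limit in (ii) is
\[
\sqrt{2\pi}\int e^{z^2/2}\phi_{1+r_1}(z)\phi_{1+r_2}(z)\,dz=(1-r_1r_2)^{-1/2}.
\]
Taking $\lambda>1$ with $\lambda(q_1+2)<4$ shows that $\E_0[\one_{\mathcal E\cap\mathcal C}e^{\lambda Z^2/2}]$ is bounded. H\"older's inequality then gives (iii).
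\end{proof}

\subsection{Single cycles}

A uniformly random pairing of $s$ points forms a single cycle with a fixed one with probability
\[
\chi(s)=\prod_{j=2}^{s/2}\frac{2j-2}{2j-1}\sim\sqrt{\frac{\pi}{2s}}.
\]
We need a conditional version. Fix two pairings covering sets $S_1,S_2$ of the same size, and prescribe a bijection $S_2\to S_1$ at all but $t\ge1$ points. The pairs and the prescribed correspondences form paths and cycles on $S_1\cup S_2$. Call a path \emph{mixed} if it has one end in each set.

\begin{lemma}\label{lem:single}
Suppose that there is no cycle and that there are $\ell$ mixed paths. A uniformly random completion of the bijection gives a single cycle with probability $\frac{t-\ell}{t}\chi(t-\ell)$ if $\ell<t$, and with probability $1/t$ if $\ell=t$. In both cases this is $O(t^{-1/2})$.
\end{lemma}

\begin{proof}
Reveal the image of the end in $S_2$ of a mixed path. One of the $t$ choices closes a cycle, and every other choice lowers both $t$ and $\ell$ by one. The resulting product telescopes. Once no mixed path is left, the paths define two pairings of $t-\ell$ points, which are superposed uniformly.
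\end{proof}

We also need to count short cycles. Let $E_1,E_2$ be graphs of bounded degree on $V_1,V_2$. A \emph{$k$-circuit} consists of $k$ disjoint edges of $E_1$, $k$ disjoint edges of $E_2$, and a bijection between their vertex sets under which they form a single cycle. It is \emph{present} if $\sigma$ extends this bijection. Two lists of $k$ disjoint oriented edges, one from each graph, determine a circuit by taking the edges alternately. Each $k$-circuit arises in $2k$ ways.

Consider a bounded family of distinct, compatible circuits that prescribes $w$ values of $\sigma$ in total. If they are not disjoint, their edges form fewer than $w$ components in $E_1$ and $E_2$ together, so there are only $O(n^{w-1})$ such families. Thus, if any $w$ prescribed values have probability $O(n^{-w})$, only disjoint circuits contribute to the limits of the factorial moments of circuit counts. All Poisson limits below follow from this remark by the method of moments.

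\begin{proof}[Proof of Proposition~\ref{prop:second}]
Let $s=|S_1|$ and $s'=|S_1'|$. If $|N_1|=|N_2|$, then $\sigma$ links $N_1,N_2$ with probability $\chi(s)/\binom ns$. To link both copies, $\sigma$ must map each cell of $V_2$ onto the corresponding cell of $V_1$, which requires $\mathcal E$. Let $P^*$ be the probability that it links both copies, given that it respects the cells. Then
\begin{equation}\label{eq:Y2}
\E_\sigma Y^2=\E_0\left[\frac{\one_{\mathcal E}}{\Hyp}\cdot\frac{P^*}{\chi(s)\chi(s')}\right].
\end{equation}
The second factor is at most $n^2$, so by Lemma~\ref{lem:overlap}(i) we may restrict to $\mathcal C$. Reveal $\sigma$ on $I_2$. Its restrictions to $S_2\setminus I_2$ and $S_2'\setminus I_2$ are independent and uniform, and both sets have size $t\sim p\bp n$. By Lemma~\ref{lem:single}, the second factor in \eqref{eq:Y2} is $O(1)$.

The expected number of $u\in I_i$ whose partner in $N_i$ also lies in $I_i$ is
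\[
\sum_{u,v}p\gamma_{uv}(p^2+p\bp\kappa_{uv})+o(n)=(\alpha_i+o(1))p^2n,
\qquad\text{where }\alpha_i=p+\bp b_i.
\]
The same holds for $N_i'$. The expected number of vertices with the same partner in $N_i$ and $N_i'$ is $(g_i+o(1))p^2n$. By \eqref{eq:lln} and Lemma~\ref{lem:overlap}(iii), we may assume that all these counts are within $o(n)$ of their means. Put $\alpha=\alpha_1\alpha_2<1$.

For $\sigma$ to link both copies, neither $N_1\cup\sigma(N_2)$ nor $N_1'\cup\sigma(N_2')$ can have a cycle inside $I_1$. Such cycles are circuits of the graphs $N_i\cup N_i'$. The numbers of distinct $k$-circuits of this kind are asymptotically independent Poisson variables. Their means are $(2\alpha^k-g^k)/(2k)$, where the subtracted term accounts for cycles common to both copies. So the probability that there is none is at most
\begin{equation}\label{eq:nocycle}
\exp\Bigl(-\sum_{k\ge1}\frac{2\alpha^k-g^k}{2k}\Bigr)+o(1)=\frac{1-\alpha}{\sqrt{1-g}}+o(1).
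\end{equation}

It remains to count the mixed paths in each copy. There are $(1-\alpha_1+o(1))p^2n$ paths that start in $S_1\setminus I_1$ and enter $I_1$. Following one of them, we see that it is mixed with probability tending to $(1-\alpha_2)\sum_{j\ge0}\alpha^j$. For two starting points these events are asymptotically independent. By Chebyshev's inequality, the number $\ell$ of mixed paths satisfies, in probability,
\[
\frac{t-\ell}{n}\to p\bp-p^2\frac{(1-\alpha_1)(1-\alpha_2)}{1-\alpha}=p\bp^2\,\frac{1-b}{1-\alpha}.
\]
The last equality uses $1-\alpha_i=\bp(1-b_i)$. By Lemma~\ref{lem:single}, if no cycle has been closed, each copy is then completed with probability
\[
(1+o(1))\sqrt{\frac{\pi}{2pn}}\sqrt{\frac{1-b}{1-\alpha}}.
\]
This probability is $O(n^{-1/2})$ for every $\ell$, and $\chi(s)\sim\chi(s')\sim\sqrt{\pi/(2pn)}$. Combining this with \eqref{eq:nocycle}, the second factor in \eqref{eq:Y2} is at most $(1-b)/\sqrt{1-g}+o(1)$. Lemma~\ref{lem:overlap}(ii) completes the proof.
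\end{proof}

\section{Small subgraph conditioning}\label{sec:ssc}

We now show that short circuits account for the whole of $\Lambda$. Fix a large integer $K$. Let $E_i$ consist of the pairs of ordinary vertices of $V_i$ with $\max(|\kappa_e|,\gamma_e)\ge1/K$. Each such pair lies in a block, and $E_i$ has maximum degree at most $2K$.

Divide $E_i$ into finitely many classes, according to the square of a grid of mesh $K^{-2}$ that contains $(\kappa_e,\gamma_e)$. Along a subsequence, for each class $A$, the density $2|A|/n$ tends to some $\mu_A$, and the averages of $\kappa_e$ and $\gamma_e$ over $A$ tend to some $\kappa_A$ and $\gamma_A$. Discard the classes with $\mu_A=0$.

The \emph{type} $\omega$ of a $k$-circuit, where $k\le K$, is the cyclic sequence $A_1,\dots,A_{2k}$ of the classes of its edges, up to symmetry. Let $X_\omega$ be the number of present circuits of type $\omega$. Under $\Prob_\sigma$, the $X_\omega$ converge to independent Poisson variables. The mean $\lambda_\omega$ is the sum of $\frac1{2k}\prod_j\mu_{A_j}$ over the sequences that represent $\omega$ and start with a class of $E_1$. Put
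\[
\delta_\omega=\prod_j\kappa_{A_j}-\prod_j\gamma_{A_j}.
\]

\begin{lemma}\label{lem:planted}
Under the probability measure $Y\,d\Prob_\sigma$, the $X_\omega$ converge to independent Poisson variables with means $\lambda_\omega(1+\delta_\omega)$.
\end{lemma}

\begin{proof}
This measure is obtained by drawing $(N_1,N_2)$ from $\Prob_0$ and then choosing $\sigma$ uniformly among the bijections that link them. By \eqref{eq:lln} and the bound on $\Prob(\Delta_1=0)$, we may fix $N_1,N_2$ with the following properties. First, $|S_i|\sim pn$. Second, in each class $A$, a proportion $p\gamma_A+o(1)$ of the pairs belong to $N_i$. Third, a proportion $p_jR_A(j,k)+o(1)$ of the oriented pairs in $A$ have $x$-values $(j,k)$, where
\[
R_A(j,k)=p_k\Bigl(1+\kappa_A\frac{(j-p)(k-p)}{p\bp}\Bigr).
\]

Prescribe boundedly many values of $\sigma$. This has probability zero if some vertex is sent to one with a different $x$-value, or if a cycle of $N_1\cup\sigma(N_2)$ is closed. Otherwise, by Lemma~\ref{lem:single}, its probability is $(1+o(1))\prod_v(np_{x_v})^{-1}$, where the product is over the prescribed points.

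In only an $O(1/n)$ fraction of the families of disjoint circuits are two different edges joined by a pair of $N_1$ or $N_2$. In the other families, a cycle is closed precisely when all edges of some circuit belong to $N_1\cup N_2$. Summing over the $x$-values, each circuit in a factorial moment is therefore weighted, relative to $\Prob_\sigma$, by
\[
\operatorname{tr}(R_{A_1}\cdots R_{A_{2k}})-\prod_j\gamma_{A_j}.
\]
The matrices $R_A$ have common eigenvectors, with eigenvalues $1$ and $\kappa_A$. So this weight is $1+\delta_\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:link}]
Suppose that along some subsequence the probability that both (a) and (b) fail stays above a positive constant. We work within that subsequence. Expanding the square gives
\[
\Sigma_K:=\sum_\omega\lambda_\omega\delta_\omega^2=\sum_{k=1}^K\frac{\tilde r^k-2\tilde b^k+\tilde g^k}{2k}.
\]
Here $\tilde r,\tilde b,\tilde g$ are defined like $r,b,g$, but using only the pairs in the classes, with each $(\kappa_e,\gamma_e)$ replaced by its class average. Since $\sum_v|\kappa_{uv}|\le1$ and $\sum_v\gamma_{uv}=1$, these changes alter the parameters by $O(1/K)$. Hence $\Sigma_K\to\log\Lambda$ as $K\to\infty$.

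Call a type \emph{bad} if it has $k=1$ and $1+\delta_\omega<\eps/2$. For large $K$, the presence of a circuit of bad type implies (b). All pairs in $V_1$ are weak, so Proposition~\ref{prop:par}(iii), averaged over the classes, gives $1+\delta_\omega\ge c$ when $k\ge2$. Thus every type that is not bad satisfies $\min(c,\eps/2)\le1+\delta_\omega\le2$.

Let $X=(X_\omega)$. By Lemma~\ref{lem:planted}, for every fixed vector $j$ of non-negative integers,
\[
\E_\sigma(Y\mid X=j)\to W(j):=\prod_\omega(1+\delta_\omega)^{j_\omega}e^{-\lambda_\omega\delta_\omega}.
\]
Let $J=(J_\omega)$ be independent Poisson variables with means $\lambda_\omega$. Then $\E W(J)^2=e^{\Sigma_K}$. Fatou's lemma and Proposition~\ref{prop:second} give
\[
\limsup\E_\sigma\bigl(Y-\E_\sigma(Y\mid X)\bigr)^2\le\Lambda-e^{\Sigma_K}.
\]
By Chebyshev's inequality, for $0<\eta<1/2$,
\begin{align*}
&\limsup\Prob_\sigma(Y=0\text{ and no circuit of bad type is present})\\
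&\qquad\le\Prob\bigl(W(J)<2\eta\text{ and }J_\omega=0\text{ for all bad }\omega\bigr)+\frac{\Lambda-e^{\Sigma_K}}{\eta^2}.
\end{align*}

A bad type with $J_\omega=0$ contributes a factor at least $1$ to $W(J)$. The other types contribute $\sum(J_\omega\log(1+\delta_\omega)-\lambda_\omega\delta_\omega)$ to $\log W(J)$. This sum has mean and variance $O_\eps(\Sigma_K)=O_\eps(1)$. So the first term on the right tends to zero with $\eta$, uniformly in $K$. Choosing $\eta$ small and then $K$ large makes the right side arbitrarily small, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:end}

The constant $\Lambda$ can be compared with the classical case. For a triangle factor and a perfect matching we have $r=g=1/2$ and $b=-1/2$, so $\Lambda=3$. This is the known second moment ratio for Hamilton cycles in the cubic configuration model~\cite{Janson}.

Some balance in the host is necessary, even when its degrees are bounded. Let $H$ be a disjoint union of copies of $K_{a,b}$ with $x=a/(a+b)<\rho_r$, and add a random $K_r$-factor. As in~\cite{MYZ}, deleting the $xn$ vertices of the smaller sides w.h.p.\ leaves $(1-x^r+o(1))n/r>xn$ components, so there is no Hamilton cycle. This suggests a sparse form of the threshold in~\cite{MYZ}.

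\begin{question}
Fix $r\ge2$ and $\eps>0$. Is there a constant $d_0$ such that a random $K_r$-factor w.h.p.\ makes Hamiltonian every graph $H$ with $\delta(H)\ge d_0$ and $\delta(H)/(\delta(H)+\Delta(H))\ge\rho_r+\eps$?
\end{question}

Unlike the arguments of~\cite{EG}, our proof does not give an efficient way to find the cycle.

\begin{question}
Can a Hamilton cycle in the setting of Theorem~\ref{thm:regular} be found w.h.p.\ in polynomial time?
\end{question}

\end{document}
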